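\documentclass[11pt]{amsart}

\usepackage{amsmath,amsfonts,amsthm}

\newcommand{\tb}{\mathit{tb}}
\newcommand{\mtb}{\overline{\mathit{tb}}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\st}{J^1(S^1)}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\theoremstyle{remark}
\newtheorem*{example}{Example}

\numberwithin{equation}{section}

\title[Knots of non-integral contact width]{Generalized normal rulings and knots of non-integral contact width}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the contact width of a knot in the standard contact $3$-sphere need not be an integer. For every $n\geq 2$ there are infinitely many knots of width exactly $-1/n$. The upper bound rests on an estimate for the Thurston-Bennequin number of a twisted solid torus link in terms of the number of fixed strands of a generalized normal ruling.
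\end{abstract}

\maketitle

\section{Introduction}

Legendrian cables and satellites of a knot $K$ are closely tied to the solid tori which represent $K$ in the standard contact $S^3$. If such a solid torus has convex boundary with dividing curves parallel to $p\lambda+q\mu$, where $\lambda$ is the Seifert longitude and $\mu$ the meridian, we say that it has {\it slope} $q/p$. For instance, a standard neighborhood of a Legendrian knot has slope equal to its Thurston-Bennequin number. Etnyre and Honda \cite{EH2} defined the {\it contact width}, $w(K)$, as the supremum of all these slopes. Writing $\mtb(K)$ for the maximal Thurston-Bennequin number, we collect some results from \cite{EH2}, \cite{ELT}, \cite{Y}, and \cite{M}:

\begin{theorem} \label{thm:Review}
The contact width has the following properties.
\begin{enumerate}
\item Every knot satisfies $\mtb(K)\leq w(K)\leq \mtb(K)+1$.
\item The unknot has width $0$, and non-trivial torus knots have $w=\mtb$.
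\item There are ribbon knots with $\mtb=-1$ and $w>-1$.
\end{enumerate}
\end{theorem}

To our knowledge, every width computed so far is an integer, and it has been an open question whether other values occur. The knots in (3) are the natural candidates. They originate in Yasui's discovery \cite{Y} of $(p,q)$-cables with $\mtb>pq$, and McCullough \cite{M} showed that they are represented by solid tori with slopes between $-1$ and $0$; see also \cite{CEM}. What has been missing is an upper bound better than the one in (1). Our main result answers the question.

\begin{theorem} \label{thm:Main}
For every integer $n\geq 2$ there are infinitely many knot types $K$ with $w(K)=-1/n$.
\end{theorem}

To bound the width from above, one needs to bound the Thurston-Bennequin numbers of cables. A standard way to do so is to find a normal ruling of a Legendrian cable, as in \cite{NR} and \cite{CNS}. However, a link that can be destabilized has no normal ruling, and it is through unexpected destabilizations of cables that the knots in (3) were found.

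We use instead the {\it generalized normal rulings} of Lavrov and Rutherford \cite{LR}, in which some strands of a front in $\st$ may be left unpaired. They observed that these fixed strands can be paired with auxiliary fronts stacked below the link, and they showed that a generalized normal ruling exists exactly when the Kauffman polynomial estimate for $\tb$ is sharp. For us the {\it number} of fixed strands is what matters. It limits how much can be gained by destabilization after the solid torus is twisted. Let $\tau$ denote the right-handed full twist of the solid torus.

\begin{theorem} \label{thm:Twist}
Let $L\subset\st$ be an oriented Legendrian link with winding number $\omega$, and suppose that $L$ has a generalized normal ruling with $d$ fixed strands. If $k\geq 0$ and $L'\subset\st$ is a Legendrian link smoothly isotopic to $\tau^{-k}(L)$, then
\[
\tb(L')\leq \tb(L)-k\omega^2+kd.
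\]
\end{theorem}

The knots of Theorem \ref{thm:Main} are satellites of negative torus knots, with patterns obtained by twisting a single knot $P\subset\st$. The cables of $P$ have generalized normal rulings with so few fixed strands that Theorem \ref{thm:Twist} matches the lower bound exactly.

\begin{remark}
(i) The lower bound follows the idea of \cite{Y} and \cite{M}: a thick unknotted solid torus is placed in $S^1\times S^2$, and a Legendrian core is routed around it. The use of uniform thickness to reduce a question about satellites to one about patterns comes from \cite{EH2} and \cite{EV}.

(ii) We do not know which other real numbers are widths. In particular, we do not know whether the width is always rational.
\end{remark}

\subsection{Organization}

Section 2 contains background on fronts, rulings, and convex solid tori. Theorem \ref{thm:Twist} is proved in Section 3. In Section 4 we define the pattern $P$ and construct generalized normal rulings of its cables. The two bounds on the width are established in Section 5.

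\section{Background on solid torus links and convex tori}

\subsection{Fronts and satellites} \label{sec:Fronts}

We give $\st=S^1\times\R^2$ the contact structure $\ker(dz-y\,dx)$ and denote its zero section by $O$. Fronts are drawn in the $xz$-annulus, and $\tb$ is the writhe of the front minus half the number of cusps. For a null-homologous knot this is the usual Thurston-Bennequin number.

Strands are numbered from top to bottom, and fronts are recorded as words read from left to right. The letter $\sigma_i$ is a crossing of strands $i$ and $i+1$. The letter $l_i$ is a left cusp whose branches become strands $i$ and $i+1$, and $r_i$ is a right cusp joining these two strands. Two of the Legendrian Reidemeister moves read
\begin{equation} \label{eq:Moves}
l_2\sigma_1r_2=1 \quad\mbox{and}\quad \sigma_i\sigma_{i+1}r_i=r_{i+1}.
\end{equation}
The product $L\cdot L'$ is formed by placing $L$ above $L'$. The basic front $A_m$ is the closure of $\sigma_1\cdots\sigma_{m-1}$ on $m$ strands, and $A_\lambda=A_{\lambda_1}\cdots A_{\lambda_\ell}$ for a partition $\lambda$.

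The {\it $d$-copy} of a Legendrian knot $K$ consists of $d$ small vertical translates of $K$. Inserting a front $L\subset\st$ into the appropriate $d$-copy gives the Legendrian satellite $S(K,L)$ of \cite{NT}. If $L$ has winding number $\omega$, then
\begin{equation} \label{eq:Sat}
\tb(S(K,L))=\omega^2\,\tb(K)+\tb(L).
\end{equation}

\subsection{Normal rulings}

The following definitions are from \cite{ChP}, \cite{F}, and \cite{LR}. All of our rulings are ungraded.

\begin{definition}
A {\it normal ruling} of a front assigns to each generic value of $x$ a fixed point free involution $\rho$ of the strands over $x$. The involution changes only at cusps and crossings, according to these rules.
\begin{enumerate}
\item The two branches of a cusp are paired, and the other pairs continue past the cusp.
\item Strands which meet at a crossing $\sigma_i$ are not paired. Either the pairs follow the strands through the crossing, or $\rho$ is the same permutation on both sides. In the second case the crossing is a {\it switch}.
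\item At a switch we have $\rho(i+1)<\rho(i)<i$, or $\rho(i)<i<i+1<\rho(i+1)$, or $i+1<\rho(i+1)<\rho(i)$.
\end{enumerate}
In a {\it generalized normal ruling}, $\rho$ may have fixed points. Two fixed strands may always cross. A switch between a fixed strand and a paired strand is allowed when $\rho(i)=i<i+1<\rho(i+1)$ or $\rho(i)<i<i+1=\rho(i+1)$.
\end{definition}

The number of fixed strands does not depend on $x$. We note also that rulings can be {\it superposed}. If a front is a union of sub-fronts, each with a normal ruling, then together these form a normal ruling with no switches between different sub-fronts.

\begin{theorem}[\cite{CG}, \cite{LR}] \label{thm:LR}
Let $L\subset\st$ be an oriented Legendrian link.
\begin{enumerate}
\item The Kauffman polynomial of $L$ satisfies $\tb(L)\leq-\deg_aF_L$, with equality if and only if $L$ has a generalized normal ruling. In particular, a link with such a ruling maximizes $\tb$ in its smooth isotopy class.
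\item If $L$ has a generalized normal ruling with $d$ fixed strands, then $L\cdot A_\lambda$ has a normal ruling for some partition $\lambda$ of $d$. Conversely, a normal ruling of $L\cdot A_\lambda$ restricts to a generalized normal ruling of $L$ with at most $|\lambda|$ fixed strands.
\end{enumerate}
\end{theorem}

These are Theorem 1.2 and Lemma 2.6 of \cite{LR}. The count of fixed strands in (2) is contained in the proof of that lemma.

\subsection{Links in $S^1\times S^2$} \label{sec:M}

Let $M=S^1\times S^2$, with coordinates $x\in S^1$ and $(v_1,v_2,v_3)\in S^2\subset\R^3$. The standard tight contact structure is the kernel of
\[
\alpha=v_1\,dv_2-v_2\,dv_1+v_3\,dx.
\]
Set $z=v_2/v_1$ and $y=-v_3/v_1^2$. Then $\alpha=v_1^2(dz-y\,dx)$, so these coordinates identify each of $M_\pm=\{\pm v_1>0\}$ with $\st$. Unless we say otherwise, a front is regarded as a link in $M_+\subset M$. It is then a diagram in the sense of Gompf \cite{Go} with a single $1$-handle.

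\begin{theorem}[\cite{Le}, \cite{EN}] \label{thm:Lev}
If two fronts represent Legendrian isotopic links in $M$ and one of them has a normal ruling, then so does the other.
\end{theorem}

Indeed, Leverson \cite{Le} proved that a normal ruling exists if and only if the DGA of Ekholm and Ng has an augmentation, and the latter property is invariant under Legendrian isotopy by \cite{EN}.

\begin{lemma} \label{lem:Stack}
Let $u$ be a Legendrian knot in $M\setminus O$. Then $u$ is Legendrian isotopic in $M\setminus O$ to a knot $P\subset M_-$. Viewing $P$ as a front, the link $u\cup O$ is Legendrian isotopic in $M$ to the product $P\cdot O$.
\end{lemma}

\begin{proof}
Use the dilations $(y,z)\mapsto(cy,cz)$ of $M_+$, cut off near infinity, to push $u$ into a small neighborhood of $\{v_1\leq0\}$. On the torus $\{v_1=0\}$ write $(v_2,v_3)=(\cos\phi,\sin\phi)$. Here $\alpha$ restricts to $\beta=\sin\phi\,dx$, and $f=\cos\phi$ satisfies $f\,d\beta+\beta\wedge df=d\phi\wedge dx$. So this torus is convex \cite{Gi}, and a transverse contact vector field pushes $u$ into $M_-$.

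Next, shrink the resulting knot $P$ toward the zero section of $M_-$. Rotations of the $v_1v_2$-plane preserve $\alpha$, and rotation by $\pi$ identifies the coordinates on $M_-$ with those on $M_+$. Rotating $P$ through slightly less than $\pi$, in the appropriate direction, places it just above $O$.
\end{proof}

\subsection{Convex solid tori}

We will use three standard results. (Our slopes are the reciprocals of those in \cite{EH2}.)

\begin{theorem} \label{thm:Convex}
The following hold.
\begin{enumerate}
\item {\rm(\cite{H}, \cite{EH1})} A solid torus of slope $s$ in $S^3$ contains a boundary parallel convex torus of any rational slope $q/p<s$. It therefore contains a Legendrian $(p,q)$-cable of its core with $\tb=pq$.
\item {\rm(\cite{Ka}, \cite{H})} Suppose a tight solid torus has convex boundary with two dividing curves, each meeting the meridian once. After its boundary is adjusted in a collar, it is contactomorphic to a standard neighborhood of any Legendrian knot, with the dividing curves corresponding to the contact framing.
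\item {\rm(\cite{EH2})} Negative torus knots are uniformly thick. That is, any solid torus representing such a knot $J$ can be thickened to a standard neighborhood of a Legendrian representative with $\tb=\mtb(J)$.
\end{enumerate}
\end{theorem}

\section{Generalized normal rulings and twisting}

Let $O_k$ be the zero section with $k$ zigzags added. Since $\tb(O_k)=-k$, the satellite $S(O_k,L)$ is smoothly isotopic to $\tau^{-k}(L)$. The next lemma is a case of a construction in \cite{NR}.

\begin{lemma} \label{lem:Thin}
If $L\subset\st$ has a normal ruling, then so does $S(O_k,L)$.
\end{lemma}

\begin{proof}
The ruling divides the strands of $L$ at $x=0$ into pairs. In $S(O_k,L)$ each pair runs along a $2$-copy of the zigzags. This $2$-copy has one crossing near each cusp of $O_k$. Switching at all of these crossings gives a normal ruling in which each strand is paired with its parallel copy. Superpose these rulings, and use the given ruling on $L$.
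\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Twist}]
By Theorem \ref{thm:LR}~(2), the link $L\cdot X$ has a normal ruling for some $X=A_\lambda$ with $|\lambda|=d$. Orient all strands of $X$ to the right. By Lemma \ref{lem:Thin} and Theorem \ref{thm:LR}~(1), the link
\[
\Lambda=S(O_k,L\cdot X)
\]
maximizes $\tb$ in the smooth isotopy class of $\tau^{-k}(L\cdot X)$.

We build a second representative of this class, containing $L'$. Let $O'$ be a Legendrian curve which runs once around the solid torus and winds $k$ times negatively around $O$. It can be drawn with $2k$ zigzags, each crossing $O$ once, so that $\tb(O')=-2k$. Then $O\cup O'$ is smoothly isotopic to $\tau^{-k}(O\cdot O)$, and the twist carries the framing $0$ of each component to the framing $-k$. Let $X'$ be $X$ with $k$ positive full twists inserted, and put
\[
\Lambda'=S(O,L')\cup S(O',X').
\]
Since $L'$ is isotopic to $\tau^{-k}(L)$ and $X'$ to $\tau^k(X)$, the links $\Lambda'$ and $\Lambda$ are smoothly isotopic. Hence $\tb(\Lambda')\leq\tb(\Lambda)$.

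The signed count of crossings between the two parts of the link is invariant under smooth isotopy, so it is the same for $\Lambda$ and $\Lambda'$. We cancel it and apply (\ref{eq:Sat}) to each part, using $\tb(X')=\tb(X)+kd(d-1)$. This gives
\[
\tb(L')+\tb(X)+kd(d-1)-2kd^2\ \leq\ \tb(L)-k\omega^2+\tb(X)-kd^2,
\]
which is the stated inequality.
\end{proof}

\section{The pattern and rulings of its cables}

\subsection{Definition of the pattern} \label{sec:Pattern}

Let $h$ be the closure of the following word, which begins and ends with three strands:
\[
h=l_2\,\sigma_1\,\sigma_3\,\ast\,\sigma_4\,r_3.
\]
The symbol $\ast$ only marks a location, where there are five strands. Inserting $l_2\sigma_3\sigma_4\sigma_4\sigma_3r_2$ at $\ast$ adds a second component, $u$. This is an eye-shaped unknot with $\tb(u)=-1$ whose lower branch dips below strands $2$ and $3$ of $h$ and then returns. Thus $u$ is a meridian of this pair of strands.

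The knot $h$ is Legendrian isotopic to $O$. Indeed, (\ref{eq:Moves}) gives
\[
h=l_2\sigma_1r_4=r_2l_2\sigma_1,
\]
and the last word is a cyclic rotation of $l_2\sigma_1r_2=1$. Extend this isotopy to a contact isotopy of $M$ and apply Lemma \ref{lem:Stack}. We obtain a Legendrian knot $P\subset\st$ such that
\begin{equation} \label{eq:P}
u\cup h \mbox{ is Legendrian isotopic in $M$ to } P\cdot O.
\end{equation}
Up to diffeomorphism, $P$ is just the knot $u$ viewed inside the solid torus $V=M\setminus h$. The longitude of $V$ is the contact framing of $h$. Since $u$ is null-homologous in $M$, the winding number of $P$ is $0$ and $\tb(P)=-1$.

The goal of this section is the following.

\begin{proposition} \label{prop:Cable}
Let $d>0$ be even, and let $p>2d$ be relatively prime to $2d$. The $(p,-2d)$-cable of $P$ has a Legendrian representative $C\subset\st$ with
\[
\tb(C)=-2dp-(p-2d)
\]
which has a generalized normal ruling with at most $d$ fixed strands.
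\end{proposition}

We will find a normal ruling of the union of the $d$-copy of $h$ and a cable of $u$. We construct it first away from $u$ and then near $u$.

\subsection{The ruling away from $u$}

Cut the $d$-copy of $h$ open at $\ast$. Let $B$ denote the $2d$ consecutive strands at $\ast$ which come from strands $2$ and $3$ of $h$.

\begin{lemma} \label{lem:Outer}
For $d$ even, the resulting tangle has a normal ruling with the following properties. At neither end are two strands of $B$ paired with each other, and the pairs not involving $B$ are the same at both ends.
\end{lemma}

\begin{proof}
Divide the $d$-copy into $2$-copies. By superposition, it is enough to treat $d=2$. Write $i^+$ and $i^-$ for the upper and lower copies of strand $i$. The ruling is given by the table below, in which the horizontal line indicates the cut.
\[
\begin{array}{l|lllll}
x=0 & 1^+2^- & 1^-3^- & 2^+3^+ & & \\
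\mbox{after } l_2 & 1^+4^- & 1^-5^- & 2^+3^+ & 2^-3^- & 4^+5^+\\
\mbox{after } \sigma_1 & 1^+4^- & 1^-3^- & 2^+3^+ & 2^-5^- & 4^+5^+\\
\mbox{after } \sigma_3 & 1^+3^- & 1^-4^- & 2^+4^+ & 2^-5^- & 3^+5^+\\
\hline
\mbox{before } \sigma_4 & 1^+2^- & 1^-4^- & 2^+4^+ & 3^-5^- & 3^+5^+\\
\mbox{after } \sigma_4 & 1^+2^- & 1^-5^- & 2^+5^+ & 3^-4^- & 3^+4^+\\
\mbox{after } r_3 & 1^+2^- & 1^-3^- & 2^+3^+ & &
\end{array}
\]
There is exactly one switch. It occurs among the four crossings coming from $\sigma_1$, at the one where the two upper copies meet. There the upper strand is paired with $4^-$ and the lower strand with $3^+$, so the switch is normal. At all other crossings the pairs follow the strands, and no two paired strands cross. The first and last rows agree. On either side of the cut, the strands $2^\pm$ and $3^\pm$ have partners outside of $B$, and the only other pair is $1^-4^-$.
\end{proof}

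\subsection{The ruling near $u$}

Put $D=2d$ and $\kappa=p-D$. In the braid group on $p$ strands, let $\Delta$ be the positive half twist of the top $\kappa$ strands. Let $\beta$ be the positive braid which moves these strands, in parallel, down across the remaining $D$. Then
\[
\Delta^2\beta=(\sigma_1\cdots\sigma_{p-1})^\kappa.
\]
So the closure of $\gamma=\Delta\beta\Delta$ is the $(p,\kappa)$-torus pattern, and $\tb(\gamma)=\kappa(p-1)$.

Form $S(u,\gamma)$ by inserting $\gamma$ into the lower branch of the $p$-copy of $u$ in three pieces. The first $\Delta$ is placed before this branch crosses $B$, the braid $\beta$ is placed where it runs below $B$, and the second $\Delta$ is placed after it returns. Let $T$ be the tangle consisting of $S(u,\gamma)$ together with the horizontal strands of the $d$-copy of $h$ at $\ast$.

\begin{lemma} \label{lem:Clasp}
Suppose fixed point free involutions are given at the two ends of $T$. Assume that neither pairs two strands of $B$ with each other, and that they have the same pairs not involving $B$. Then they extend to a normal ruling of $T$.
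\end{lemma}

\begin{proof}
Near the cusps of the $p$-copy of $u$, use no switches, so that each lower branch is paired with the upper branch of the same copy. All remaining crossings take place among $p+D$ consecutive strands, namely the lower branches and $B$. We call these strands {\it active} and number their positions $1,\ldots,p+D$.

Every active strand is paired with an inactive strand, and the set of these partners is the same at both ends. Label the partners $1,\ldots,p+D$ as follows. First take those above the active strands, proceeding upward. Then take those below the active strands, again proceeding upward. An involution is now recorded by the sequence $(a_1,\ldots,a_{p+D})$, where $a_i$ is the label of the partner of position $i$.

The three normality conditions at $\sigma_i$ say precisely that $a_i<a_{i+1}$. We may therefore use the following {\it sorting rule}: switch if $a_i<a_{i+1}$, and otherwise follow the strands, which exchanges $a_i$ and $a_{i+1}$.

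The upper branches have the labels $1,\ldots,p$. So just after the left cusps the sequence is $(p,p-1,\ldots,1)$, followed by some ordering of $p+1,\ldots,p+D$. After the first $\Delta$, the first $p$ entries are
\[
D+1,\,D+2,\ldots,p,\quad D,\,D-1,\ldots,1.
\]
Next comes the crossing of the lower branches with $B$. This is the product, for $j=1,\ldots,D$, of the words
\[
(\sigma_{p+j-1}\cdots\sigma_{p+1})\;\sigma_p\;(\sigma_{p-1}\cdots\sigma_j).
\]
In the $j$-th word, the first group of letters inserts the entry in position $p+j$ among the already sorted entries in positions $p+1,\ldots,p+j-1$. The letter $\sigma_p$ changes nothing, as $a_p\leq p<a_{p+1}$. The last group carries the label $j$ from position $p$ up to position $j$. After all $D$ words the sequence is therefore $(1,2,\ldots,p+D)$.

The right half of $T$ is the mirror image of the left half. Applying the sorting rule from right to left, starting with the involution given at the right end, also produces $(1,2,\ldots,p+D)$. We join the two halves by switching at every crossing of $\beta$.
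\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:Cable}]
By Lemmas \ref{lem:Outer} and \ref{lem:Clasp}, the union of $S(u,\gamma)$ and the $d$-copy of $h$ has a normal ruling. By (\ref{eq:P}), this link is Legendrian isotopic in $M$ to $C\cdot A_\lambda$, where $C=S(P,\gamma)$ and $\lambda=(1,\ldots,1)$ has $d$ parts. Theorem \ref{thm:Lev} gives a normal ruling of $C\cdot A_\lambda$. By Theorem \ref{thm:LR}~(2), it restricts to a generalized normal ruling of $C$ with at most $d$ fixed strands.

Since $\tb(P)=-1$, the knot $C$ is the $(p,\kappa-p)$-cable of $P$, and $\kappa-p=-2d$. Finally, (\ref{eq:Sat}) gives $\tb(C)=-p^2+\kappa(p-1)=-2dp-\kappa$.
\end{proof}

\section{Computation of the width}

Fix a Legendrian negative torus knot $J$ with maximal Thurston-Bennequin number. For $k\geq0$, let $K_k$ be the smooth knot type obtained by placing $\tau^{-k}(P)$ in a standard neighborhood of $J$.

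Because $P$ has winding number $0$, it bounds a surface in the solid torus. Consequently, its Seifert framing is preserved by twisting and by any embedding of the solid torus. The same applies to the cables of $P$. This allows us to compare slopes and Thurston-Bennequin numbers in $\st$, $M$, and $S^3$ without further comment.

\subsection{The upper bound}

\begin{proposition} \label{prop:Upper}
For all $k\geq0$ we have $w(K_k)\leq-2/(k+2)$.
\end{proposition}

\begin{proof}
Let $d>0$ be even, and set $p=(k+2)d+1$. Then $p>2d$, and $p$ is relatively prime to $2d$. Suppose that a solid torus $N$ representing $K_k$ has slope greater than $-2d/p$. By Theorem \ref{thm:Convex}~(1), it contains a Legendrian $(p,-2d)$-cable $C'$ of its core with $\tb(C')=-2dp$.

Since $N$ represents $K_k$, it lies in a solid torus $W$ of knot type $J$ as a tubular neighborhood of the pattern $\tau^{-k}(P)$. Here $W$ is framed by the slope $\mtb(J)$. By Theorem \ref{thm:Convex}~(3), we can thicken $W$ to a standard neighborhood of a Legendrian knot with $\tb=\mtb(J)$. Identify this with a neighborhood of $O\subset\st$, preserving the direction of the core. The two framings agree, so $C'$ becomes a Legendrian knot in $\st$ which is smoothly isotopic to $\tau^{-k}(C)$, where $C$ is the cable from Proposition \ref{prop:Cable}.

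Theorem \ref{thm:Twist} now gives
\[
-2dp=\tb(C')\leq\tb(C)+kd=-2dp-(p-2d)+kd=-2dp-1,
\]
a contradiction. Hence $w(K_k)\leq-2d/((k+2)d+1)$ for every even $d$, and we let $d\to\infty$.
\end{proof}

\subsection{The lower bound}

\begin{proposition} \label{prop:Lower}
For all $n\geq1$, the knot $K_{2n-2}$ is represented by a solid torus of slope $-1/n$.
\end{proposition}

\begin{proof}
View the standard contact $\R^3$ as $S^3$ minus a point, so that the $x$-axis closes up to the Legendrian unknot with $\tb=-1$. Let $Z$ be the $x$-axis with $n-1$ zigzags added. Its closure is an unknot with $\tb=-n$. Let $N\subset\R^3$ be the complement of the interior of a standard neighborhood of this unknot. Then $N$ is a compact solid torus with convex boundary, and its core is a meridian of $Z$. Passing to the complement exchanges the meridian and the longitude, so $N$ has slope $-1/n$. By the scaling $(x,y,z)\mapsto(cx,cy,c^2z)$, we may assume that $N$ and the zigzags lie in an arbitrarily small ball.

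Now return to the front of $h$. Near $\ast$, bring strands $2$ and $3$ together so that they form the $2$-copy of a horizontal arc. Insert the small ball into this arc. Replace the two strands by a $2$-copy of $Z$, thin enough to miss $N$, followed by $2n-2$ crossings between the two copies. Call the resulting Legendrian knot $h_n$.

Each zigzag puts a negative full twist into the $2$-copy, and the added crossings cancel these twists. Thus the union of $h_n$ and the core of $N$ is smoothly isotopic in $\st$ to $h\cup u$. The writhe has not changed, while each zigzag has added four cusps. With $k=2n-2$, we therefore have
\[
\tb(h_n)=\tb(h)-k.
\]

Let $V_n\subset M$ be the complement of a thin standard neighborhood of $h_n$. It is a tight solid torus containing $N$, and the smooth isotopy identifies its interior with $V$, taking the core of $N$ to $P$. The meridian of $V_n$ is a meridian of $h_n$. The two dividing curves of $\partial V_n$ follow the contact framing of $h_n$, which has $k$ left-handed twists relative to that of $h$. Seen from the complementary solid torus $V$, they have slope $+k$.

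By Theorem \ref{thm:Convex}~(2), there is a contactomorphism from $V_n$ to a standard neighborhood of $J$. We may choose it to preserve the direction of the core, since $(x,y,z)\mapsto(-x,-y,z)$ is a contactomorphism of $\st$. It takes the slope $k$ to the contact framing, so it is smoothly isotopic to $\tau^{-k}$. The image of $N$ is then a solid torus of slope $-1/n$ representing $K_k$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:Main}}

Propositions \ref{prop:Upper} and \ref{prop:Lower} give
\[
w(K_{2n-2})=-1/n
\]
for every $n\geq1$ and every negative torus knot $J$. In particular, the knot type $K_k$ depends on $k$, so $P$ is not contained in a ball in the solid torus. It follows that $J$ is a companion of $K_{2n-2}$. A knot has only finitely many companions \cite{S}, so varying $J$ produces infinitely many knot types for each $n$. \qed

\begin{example}
Take $J$ to be the left-handed trefoil and $k=2$. With $d=2$ and $p=9$, Proposition \ref{prop:Cable} gives a $(9,-4)$-cable of $P$ with $\tb=-41$ and at most two fixed strands. By Theorem \ref{thm:Twist}, two negative twists can raise this to at most $-37$, which is less than $9\cdot(-4)$. So this one cable, together with Proposition \ref{prop:Lower}, already shows that $-1/2\leq w(K_2)\leq-4/9$. Larger values of $d$ bring the upper bound down to the true value, $-1/2$.
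\end{example}

\end{document}
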